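\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\p}{\mathrm{poly}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cost}{cost}

\title{Growing Ears on the Tutte Matrix:\\ An FPT Algorithm for Two-Connected Steiner Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that finding a cheapest 2-connected or 2-edge-connected subgraph through $k$
specified terminals is fixed-parameter tractable in~$k$. For integer weights up to~$W$,
our randomized algorithm takes time $4^k\p(n+W)$ and space $\p(n+W)$. The best previous
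bound known to us, even for unit weights, is $n^{\Oh(k)}$, by Bansal et al.~(APPROX, 2023).
The method extends, in time $7^k\p(n+W)$, to \textsc{Survivable Network Design} with
arbitrary demands in $\{0,1,2\}$, for edge, vertex and element connectivity alike. For
unrestricted weights it gives an FPT approximation scheme. The starting point is
Wahlstr\"om's encoding of cycles through terminals by a Tutte matrix in characteristic two.
In this encoding, the paths through a given terminal form a matrix of \emph{rank two}, which
allows us to sum over entire ear decompositions without guessing where the ears are attached.
In contrast, we show that the problem becomes W[1]-hard if some edges are declared never to fail.
\end{abstract}

\section{Introduction}

In a network design problem, we are given a weighted graph with a set of $k$
\emph{terminals}, and we must buy a cheapest set of edges that connects the terminals in
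some prescribed way. Most such problems are NP-hard, but the terminals are often few compared
to the size~$n$ of the graph, which makes $k$ a natural parameter. One then hopes for an
\emph{FPT} algorithm, with running time $f(k)\p(n)$, as opposed to one where the degree of
the polynomial grows with~$k$. The model result is the $3^k\p(n)$-time algorithm of Dreyfus
and Wagner for \textsc{Steiner Tree}~\cite{DreyfusW71}, from 1971.

A tree, however, does not survive a single failure. This is the concern of
\textsc{Survivable Network Design}, where each pair $s,t$ of terminals demands some number
$r(s,t)$ of disjoint paths. Demands in $\{0,1,2\}$, which protect selected pairs against one
failure, form the classical case in the design of communication
networks~\cite{GrotschelMS95}. This case has a polynomial-time 2-approximation, whether the
paths are to be edge-disjoint~\cite{Jain01} or vertex-disjoint~\cite{FleischerJW06}. Much
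less is known about exact algorithms for few terminals.

To see where the difficulty lies, compare three ways of joining the terminals: by (a) a tree,
(b) a cycle, or (c) an arbitrary 2-connected subgraph. For small integer weights, a cheapest
solution of either of the first two kinds can be found in time $2^k\p(n)$, but for unrelated
reasons. In (a), the solution branches at unknown vertices, but its parts can be optimized
separately, since no harm is done if they overlap~\cite{BjorklundHKK07,Nederlof13}. In (b),
overlaps are forbidden, but nothing branches, and the walks that meet themselves can be made
to cancel in characteristic two. This was shown by Bj\"orklund, Husfeldt and
Taslaman~\cite{BjorklundHT12}, and recast in terms of a determinant by
Wahlstr\"om~\cite{Wahlstrom13}. In (c), we face branching and disjointness together.

Let us review what is known about (c). Feldmann, Mukherjee and van
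Leeuwen~\cite{FeldmannML22} made a systematic study of the parameterized complexity of
\textsc{Survivable Network Design}. They gave FPT algorithms parameterized by the number of
edges in the solution, but that number is not bounded in terms of~$k$, and the complexity for
few terminals and small demands remained open. Bansal, Cheriyan, Grout and
Ibrahimpur~\cite{BansalCGI23} then solved (c), and its edge-connectivity version, in
randomized time $n^{\Oh(k)}$ for unit weights, with an approximation scheme for general
weights. They guess the $\Oh(k)$ vertices at which the solution branches, and compute each ear
by the algorithm of~\cite{BjorklundHT12}. To our knowledge, it has remained open whether $k$
can be removed from the exponent.

There are reasons to doubt that it can. The skeleton of an optimal solution may be any
2-connected cubic graph, and locating the vertices of such a pattern is a typical W[1]-hard
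task. The directed counterpart, \textsc{Strongly Connected Steiner Subgraph}, is solvable in
time $n^{\Oh(k)}$~\cite{FeldmanR06} but is W[1]-hard~\cite{GuoNS11}. Finding $k$ disjoint
paths of minimum total length is likewise polynomial for fixed~$k$, by a recent result of Zhao
and Xiao, and W[1]-hard~\cite{ZhaoX26}. Nevertheless, (c) turns out to belong with (a) and~(b).

\subparagraph*{Our results.}
We find a cheapest 2-connected or 2-edge-connected subgraph through $k$ terminals in
randomized time $4^k\p(n+W)$ and space $\p(n+W)$, where $W$ is the largest weight
(Theorem~\ref{th:uniform}). More generally, we solve \textsc{Survivable Network Design} with
demands in $\{0,1,2\}$ in randomized time $7^k\p(n+W)$, in all three standard versions
(Theorem~\ref{th:mixed}). For polynomially bounded weights, this is polynomial time up to
$k=\Oh(\log n)$ terminals. For arbitrary weights, we get a $(1+\varepsilon)$-approximation
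with $1/\varepsilon$ in place of~$W$ (Corollary~\ref{cor:approx}). Bansal et al.\ also gave an
$n^{\Oh(k)}$-time algorithm for \textsc{Flexible Steiner Tree}, where only some of the edges
can fail. We show that this problem is W[1]-hard (Theorem~\ref{th:hard}).

The idea is as follows. We arrange for every ear of the solution to contain a terminal. In
characteristic two, the generating function of the simple paths from $u$ to $u'$ through that
terminal has the form $p(u)q(u')+p(u')q(u)$, for two vectors $p,q$ that are found by Gaussian
elimination. The two ends of the ear can therefore be placed independently of each other, and
the whole ear can be replaced by a change to the entries of the matrix that describes the
earlier ears. Repeating this removes the ears one at a time.

\subparagraph*{Related work.}
We take two ideas from~\cite{Wahlstrom13}. The first is to add loops to the Tutte matrix and
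work in characteristic two, so that unwanted cycles cancel against their reversals. The second
is that Gaussian elimination condenses the resulting information to an object whose dimension
depends only on the terminals. There, elimination is applied once, to compress an instance;
here it is applied once per terminal, and its output is fed into the next matrix. That the
ears of a solution can be computed without keeping them apart is the basis of the algorithm
of Bansal et al.~\cite{BansalCGI23}. Our use of inclusion-exclusion to save space
follows~\cite{Nederlof13,Wahlstrom13}.

Cancellation in characteristic two has also been used for \textsc{Rural
Postman}~\cite{GutinWY17}, and for paths and linkages with colour or matroid
constraints~\cite{FominGKSS23,EibenKW24}. Chitnis, Feldmann and
Manurangsi~\cite{ChitnisFM21} showed that \textsc{Strongly Connected Steiner Subgraph} is FPT
on bidirected graphs. In that setting an edge may be bought twice, once in each direction, so
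the question of disjointness does not arise.

\subparagraph*{Organization.}
Section~\ref{sec:prel} collects the tools we need. Section~\ref{sec:main} describes the matrix
construction and the $4^k$ algorithm, followed by the extension to mixed demands and the
hardness result.

\section{Preliminaries}\label{sec:prel}

\subparagraph*{Notation.}
Graphs are undirected and loopless, paths are simple, and $n$ is the total number of vertices
and edges. See~\cite{CyganFKLMPPS15} for parameterized complexity and W[1]-hardness. For a
power series $Q$ in a variable~$z$, we let $\ord Q$ be the least $j$ such that $z^j$ has a
non-zero coefficient, with $\ord 0=\infty$. A minimum over the empty set is~$\infty$.

\subparagraph*{Blocks.}
A simple graph is \emph{nonseparable} if it is a single edge or is 2-connected. The
\emph{blocks} of a graph are its maximal nonseparable subgraphs. We use two standard
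facts~\cite{Diestel17}. First, if $B$ is a block of a connected graph~$H$, then each component
of $H-E(B)$ contains exactly one vertex of~$B$, and every other block lies inside one of these
components. In particular, a vertex outside $B$ shares a block with at most one vertex of~$B$.
Second, we have the \emph{fan lemma}: if $B$ is 2-connected, $X\subseteq V(B)$ has at least two
elements, and $v\in V(B)\setminus X$, then $B$ has a path through $v$ that meets $X$ exactly
in its two ends.

\subparagraph*{The Tutte matrix with loops.}
Let $G=(V,E)$ be a simple graph and $R$ a commutative ring of characteristic two. A
\emph{matrix for~$G$} is a symmetric $V\times V$ matrix $M$ over~$R$, with ones on the
diagonal, such that $M(u,v)=0$ for distinct non-adjacent $u,v$. We write $M(e)$ for the entry
of an edge~$e$, $M(P)$ for the product of $M(e)$ over the edges of a path~$P$, and $M[X]$ for
the principal submatrix on~$X$. The empty matrix has determinant one. Part (i) below is the
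cancellation of reversible cycle covers from~\cite{Wahlstrom13}.

\begin{proposition}\label{prop:det}
Let $M$ be a matrix for $G$.
\begin{enumerate}[(i)]
\item For $X\subseteq V$, we have $\det M[X]=\sum_N\prod_{e\in N}M(e)^2$, where $N$ ranges over
all matchings of $G[X]$, including the empty one.
\item If $M$ is invertible and $u\neq u'$, then
\[
M^{-1}(u,u')=\sum_P M(P)\gamma(P),\qquad\text{where }\
\gamma(P)=\frac{\det M[V\setminus V(P)]}{\det M}
\]
and $P$ ranges over the paths of $G$ between $u$ and $u'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Expand the determinant as a sum over permutations; there are no signs. Fix an order on~$V$.
If a permutation has cycles of length at least three, reverse the one among them that contains
the earliest vertex. This pairs up all such permutations, and paired terms are equal since $M$
is symmetric. The remaining permutations consist of fixed points and transpositions, which
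gives~(i).

By Cramer's rule, $M^{-1}(u,u')\det M$ is the sum of $\prod_{v\neq u'}M(v,\pi(v))$ over the
permutations $\pi$ with $\pi(u')=u$. In a non-zero term, the cycle of $\pi$ through $u$ traces
a path $P$ of $G$ from $u$ to~$u'$, and the rest of $\pi$ is an arbitrary permutation of
$V\setminus V(P)$. This gives~(ii).
\end{proof}

\subparagraph*{Identity testing.}
All our randomness comes from the following lemma.

\begin{lemma}[Schwartz-Zippel~\cite{Schwartz80,Zippel79}]\label{lm:sz}
A non-zero polynomial of total degree at most $d$ over a finite field $\F$ vanishes at a
uniformly random point with probability at most $d/|\F|$.
\end{lemma}

\subparagraph*{Extracting a coefficient.}
For a polynomial $\Phi$ in a set $Y$ of variables, let $[Y]\Phi$ denote the coefficient of
$\prod_{y\in Y}y$. Any other variables of $\Phi$ are treated as part of the coefficients.

\begin{lemma}\label{lm:ie}
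Let $\Phi\in R[Y]$, where $R$ has characteristic two. For $I\subseteq Y$, let
$\Phi_I\in R[\theta]$ be obtained by substituting $\theta$ for the variables in $I$ and $0$ for
those in $Y\setminus I$. Then $[Y]\Phi$ is the coefficient of $\theta^{|Y|}$ in
$\sum_{I\subseteq Y}\Phi_I$.
\end{lemma}
\begin{proof}
Only monomials of degree $|Y|$ contribute. Such a monomial with $j$ distinct variables is
counted $2^{|Y|-j}$ times, and this is odd only for $\prod_{y\in Y}y$.
\end{proof}

\section{An Algebraic Algorithm for Demands up to Two}\label{sec:main}

The following formulation covers the usual versions of the problem at once.

\begin{quotation}
\noindent\textsc{2-Survivable Network}
\\ \noindent {\bf Input:} A graph $G=(V,E)$, possibly with parallel edges; weights
$w\colon E\to\{0,\ldots,W\}$; a set $Z\subseteq V$ of reliable vertices; a set $K\subseteq V$
of at least two terminals; a demand $r(s,t)\in\{0,1,2\}$ for each unordered pair of terminals
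\\ \noindent {\bf Parameter:} $k:=|K|$
\\ \noindent {\bf Task:} Find a subgraph of minimum weight which, for each pair $s,t$, contains
$r(s,t)$ paths from $s$ to $t$ that share no edge and no vertex outside $Z\cup\{s,t\}$, or report
that there is none.
\end{quotation}

Edge, vertex and element connectivity are the cases $Z=V$, $Z=\emptyset$ and $Z=K$. An instance
is \emph{uniform} if all demands equal two.

\subsection{Preprocessing}

Call an instance \emph{reduced} if $G$ is simple, no two terminals are adjacent, $Z=\emptyset$,
and all weights are positive.

\begin{lemma}\label{lm:reduce}
\textsc{2-Survivable Network} reduces in polynomial time to its restriction to reduced
instances. The reduction keeps $K$ and $r$, and produces a graph of size $\Oh(n)$ with weights
$\Oh(n(W+1))$.
\end{lemma}
\begin{proof}
Replace each edge $e=uv$ by a path $u,e_u,e_v,v$, and call $e_ue_v$ its \emph{middle edge}. For
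each $v\in Z$, add a twin $v^*$ with the same neighbours as~$v$. Let $G'$ be the resulting graph,
with no reliable vertices.

A solution in $G$ gives a solution in~$G'$, consisting of the corresponding middle edges and all
non-middle edges. Indeed, given two paths for a demand, we route the first through original
vertices, and let the second use $v^*$ at each of its internal vertices $v\in Z$. Conversely, the
middle edges of an $s$--$t$ path in $G'$ form an $s$--$t$ walk in~$G$, and if this walk visits a
vertex $v\notin Z\cup\{s,t\}$, then the path contains~$v$. Hence the middle edges of a solution
in $G'$ form a solution in~$G$.

Let $N=|E(G')|+1$. Give the middle edge of $e$ weight $Nw(e)+1$, and all other edges weight one.
The added ones sum to less than~$N$, so an optimal solution in $G'$ yields an optimal solution
in~$G$.
\end{proof}

From here until Section~\ref{sec:safe}, instances are reduced unless stated otherwise. As
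terminals are non-adjacent, a subgraph meets a demand $r(s,t)=2$ exactly when one of its blocks
contains $s$ and~$t$. If this holds for all pairs, then a single block contains~$K$, by the first
fact on blocks. A uniform instance therefore asks for a cheapest nonseparable subgraph
containing~$K$.

\subsection{Ear systems}

Fix a root $\rho\in V$ and a set $O=\{v_1,\ldots,v_\ell\}\subseteq V\setminus\{\rho\}$, numbered
arbitrarily. We describe nonseparable subgraphs through $O\cup\{\rho\}$ by ear decompositions in
which the ears are allowed to overlap.

\begin{definition}
An \emph{ear system} is a sequence $\PP=(P_0,\ldots,P_\ell)$ of paths in~$G$, where $P_0$ is an
edge incident to~$\rho$, and for $i\geq 1$, the path $P_i$ contains $v_i$ and has its ends in
$P_0\cup\dots\cup P_{i-1}$. Here $P_i$ either has two distinct ends, or is \emph{trivial}, i.e.,
consists of $v_i$ alone. We let $\cost(\PP)=\sum_i w(P_i)$, and call $\PP$ \emph{clean} if its
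paths are pairwise edge-disjoint.
\end{definition}

\begin{lemma}\label{lm:ears}
The union of an ear system $\PP$ is nonseparable, contains $O\cup\{\rho\}$, and has weight at most
$\cost(\PP)$. Conversely, every nonseparable subgraph $B$ containing $O\cup\{\rho\}$ contains a
clean ear system.
\end{lemma}
\begin{proof}
Let $H$ be nonseparable and let $P$ be a path with two distinct ends in~$H$. For any vertex~$v$,
the graph $H-v$ is connected, and each component of $P-v$ contains an end of~$P$. Thus $H\cup P$
is nonseparable. A trivial path adds nothing to the union, so the first claim follows by
induction.

For the converse, let $P_0$ be any edge of $B$ at~$\rho$. Suppose that $P_0,\ldots,P_{i-1}$ have
been chosen, and cover the vertex set~$X$. If $v_i\in X$, let $P_i$ be trivial. Otherwise $B$ has
at least three vertices and is 2-connected, and the fan lemma provides~$P_i$. Each edge of $P_i$
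has an end outside~$X$, so it has not been used before.
\end{proof}

\subsection{Paths through a terminal}

An ear depends on the earlier ones through its two ends. The next lemma separates the two ends,
and is the reason that we do not have to guess them.

\begin{lemma}\label{lm:rank}
Let $M$ be an invertible matrix for $G$ over~$R$, let $v\in V$, and let $b_u\in R$ for each
neighbour $u$ of~$v$. Let $\mathbf{1}_v$ be the unit vector at~$v$, and let $f$ be the vector with
$f(u)=b_uM(v,u)$ on the neighbours of $v$ and zero elsewhere. Put $p=M^{-1}\mathbf{1}_v$ and
$q=M^{-1}f$. Then for all $u\neq u'$,
\[
p(u)q(u')+p(u')q(u)=\sum_P \beta(P)M(P)\gamma(P),
\]
where $P$ ranges over the paths between $u$ and $u'$ that contain~$v$, and $\beta(P)$ is the sum
of $b_{u''}$ over the neighbours $u''$ of $v$ on~$P$.
\end{lemma}
\begin{proof}
Work over $R[\delta]/(\delta^2)$, and let
$M'=M+\delta(\mathbf{1}_vf^{\mathsf T}+f\mathbf{1}_v^{\mathsf T})$. Since $M$ is symmetric and
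$\delta^2=0$, we have
\[
(M')^{-1}=M^{-1}+\delta(pq^{\mathsf T}+qp^{\mathsf T}).
\]
Now $M'$ is also a matrix for~$G$; it is obtained by multiplying the entry of each edge $vu''$ by
$1+\delta b_{u''}$. These factors have square one. By Proposition~\ref{prop:det}(i), $M$ and $M'$
thus have the same principal minors, and hence the same values $\gamma(P)$. Further,
$M'(P)=(1+\delta\beta(P))M(P)$ if $P$ contains~$v$, and $M'(P)=M(P)$ otherwise. Apply
Proposition~\ref{prop:det}(ii) to $M'$ and compare the coefficients of~$\delta$.
\end{proof}

\subsection{Constructing the matrices}\label{sec:matrices}

We use one matrix for each ear, and work from the last ear to the first. Each end of the $i$th ear
is turned into an optional factor, which an earlier ear may pick up when it passes by. Two
variables $y_i,y_i'$ record that both ends have been picked up. We place these factors on the
\emph{edges}, because by Proposition~\ref{prop:det}(i), an edge that is not on the path enters the
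determinant only through its square, and so cannot contribute a single $y_i$ or~$y_i'$.

An \emph{arc} is an ordered pair $\alpha=(u,u')$ with $uu'\in E$, and $u$ is its \emph{tail}. We use
three kinds of variables.
\begin{itemize}
\item The variable $z$ records weight.
\item The \emph{generic variables} include $x_{i,e}$, $a_{i,\alpha}$ and $b_{i,u}$, for all indices
$i$, edges $e$, arcs $\alpha$ and vertices~$u$. These will be given random values.
\item The \emph{markers} form the set $Y=\{y_1,y_1',\ldots,y_\ell,y_\ell'\}\cup Y_0$, where $Y_0$ is
a set of additional markers.
\end{itemize}
All computations take place in the ring of power series in $z$ whose coefficients are polynomials
over GF$(2)$ in the other variables. We start from \emph{initial factors} $\lambda_\ell(\alpha)$,
one for each arc. These are polynomials in $z$, $Y_0$ and possibly further generic variables, which
contain none of the $x,a,b,y_i,y_i'$, and which become $1$ when $Y_0$ is set to zero. For uniform
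instances, $Y_0=\emptyset$ and $\lambda_\ell(\alpha)=1$; the general form is needed only in
Section~\ref{sec:mixed}.

For $i=\ell,\ldots,0$, define the symmetric matrix $A_i$ by
\[
A_i(u,u')=x_{i,uu'}\,z^{w(uu')}\,\lambda_i(u,u')\,\lambda_i(u',u)\qquad\text{for }uu'\in E,
\]
with all other entries zero. If $i\geq1$, let $M_i=I+A_i$. This is a matrix for~$G$, and it is
invertible since $z$ divides~$A_i$. Let $p_i,q_i$ be the vectors of Lemma~\ref{lm:rank} for the
matrix~$M_i$, the vertex $v_i$ and the values~$b_{i,u}$. For each arc $\alpha$, with tail~$u$, put
\begin{equation}\label{eq:lambda}
\lambda_{i-1}(\alpha)=\lambda_i(\alpha)\Bigl(1+a_{i,\alpha}\bigl(y_i\,p_i(u)+y_i'\,q_i(u)
+y_iy_i'\,\mathbf{1}_{v_i}(u)\bigr)\Bigr).
\end{equation}
Finally, let
\[
\Phi=\sum_{u\in V}A_0(\rho,u)\qquad\text{and}\qquad Q=[Y]\Phi .
\]

We show that $Q$ enumerates ear systems. For an ear system~$\PP$, let $D_i$ be the multiset that
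contains both arcs of each edge of each of $P_0,\ldots,P_i$, and let
\[
x^{\PP}=\prod_{i=0}^{\ell}\ \prod_{e\in E(P_i)}x_{i,e},\qquad
\Lambda(\PP)=[Y_0]\prod_{\alpha\in D_\ell}\lambda_\ell(\alpha).
\]

\begin{lemma}\label{lm:expand}
We have
\[
Q=\sum_{\PP}z^{\cost(\PP)}\,x^{\PP}\,\kappa(\PP)\,\Gamma(\PP)\,\Lambda(\PP),
\]
summed over all ear systems. Here $\kappa(\PP)$ is a polynomial of degree at most $3\ell$ in the
variables $a$ and~$b$, which is non-zero if $\PP$ is clean, and $\Gamma(\PP)$ is a power series
with constant term one in the quantities $x_{i,e}^2z^{2w(e)}$.
\end{lemma}
\begin{proof}
We may compute modulo the squares of all markers, as this does not affect $[Y]\Phi$. Each
$\lambda_i(\alpha)$ is $1$ plus terms that contain a marker. Since squaring is additive in
characteristic two, we now have $\lambda_i(\alpha)^2=1$, and so $M_i(e)^2=x_{i,e}^2z^{2w(e)}$. Let
$\gamma_i(P)$ be the value $\gamma(P)$ for~$M_i$. By Proposition~\ref{prop:det}(i), it is a power
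series with constant term one in these squares. In particular, it contains no markers.

Given $P_0,\ldots,P_{i-1}$, let $\sigma_i(u)$ be the sum of $a_{i,\alpha}$ over the arcs
$\alpha\in D_{i-1}$ with tail~$u$, with multiplicity. Define
\[
\kappa_i=\begin{cases}
\sigma_i(v_i)&\text{if $P_i$ is trivial,}\\
\sigma_i(u)\,\sigma_i(u')\,\beta_i(P_i)&\text{if $P_i$ has ends $u\neq u'$,}
\end{cases}
\]
where $\beta_i(P)$ is the sum of $b_{i,u''}$ over the neighbours $u''$ of $v_i$ on~$P$. Let
$\Gamma_i=1$ in the first case and $\Gamma_i=\gamma_i(P_i)$ in the second, let
$\kappa_0=\Gamma_0=1$, and put
\[
\omega_i=z^{w(P_i)}\,\kappa_i\,\Gamma_i\prod_{e\in E(P_i)}x_{i,e}.
\]
We claim that for $i=0,\ldots,\ell$,
\begin{equation}\label{eq:induct}
[\{y_1,y_1',\ldots,y_i,y_i'\}]\Phi=\sum_{(P_0,\ldots,P_i)}\omega_0\cdots\omega_i
\prod_{\alpha\in D_i}\lambda_i(\alpha),
\end{equation}
where the sum is over the ear systems for $v_1,\ldots,v_i$. For $i=0$, this is the definition
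of~$\Phi$.

Assume (\ref{eq:induct}) for $i-1$, fix one summand, and substitute~(\ref{eq:lambda}). None of
$\lambda_i,p_i,q_i$ or the $\omega_j$ contains $y_i$ or~$y_i'$. The product $y_iy_i'$ arises either
from the last term of one factor, or from two different factors. If two factors belong to arcs
$\alpha,\alpha'$ with tails $u,u'$, then together they contribute
$a_{i,\alpha}a_{i,\alpha'}(p_i(u)q_i(u')+p_i(u')q_i(u))$, which is zero if $u=u'$. Grouping by
tails, the coefficient of $y_iy_i'$ in $\prod_{\alpha\in D_{i-1}}\lambda_{i-1}(\alpha)$ is
\[
\Bigl(\sigma_i(v_i)+\sum_{\{u,u'\}}\sigma_i(u)\sigma_i(u')\bigl(p_i(u)q_i(u')+p_i(u')q_i(u)\bigr)\Bigr)
\prod_{\alpha\in D_{i-1}}\lambda_i(\alpha),
\]
where the sum is over unordered pairs of distinct vertices. Note that $\sigma_i$ vanishes outside
$P_0\cup\dots\cup P_{i-1}$. The term $\sigma_i(v_i)$ thus accounts for the trivial choice of~$P_i$,
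when that choice is permitted. By Lemma~\ref{lm:rank}, the other terms expand into a sum over all
permitted non-trivial choices of~$P_i$, each of which contributes
\[
\kappa_i\,\gamma_i(P_i)\,M_i(P_i)=\omega_i\prod_{uu'\in E(P_i)}\lambda_i(u,u')\lambda_i(u',u).
\]
The last product runs over exactly the arcs that are added to $D_{i-1}$ to form~$D_i$. This
proves~(\ref{eq:induct}).

Take $i=\ell$ and apply $[Y_0]$. We get the stated formula, with $\kappa(\PP)=\prod_i\kappa_i$ and
$\Gamma(\PP)=\prod_i\Gamma_i$. Every vertex of $P_0\cup\dots\cup P_{i-1}$ is the tail of an arc
in~$D_{i-1}$, and if $\PP$ is clean, then no arc is repeated. In that case each factor
$\sigma_i(\cdot)$ or $\beta_i(\cdot)$ of $\kappa(\PP)$ is a non-empty sum of distinct variables, so
$\kappa(\PP)\neq0$.
\end{proof}

\begin{theorem}\label{th:encode}
The series $Q$ satisfies
\[
\min_{\PP}\bigl(\cost(\PP)+\ord\Lambda(\PP)\bigr)\ \leq\ \ord Q\ \leq\
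\min_{\PP\text{ clean}}\bigl(\cost(\PP)+\ord\Lambda(\PP)\bigr).
\]
In particular, if $Y_0=\emptyset$, then $\ord Q$ is the minimum weight of a nonseparable subgraph
containing $O\cup\{\rho\}$.
\end{theorem}
\begin{proof}
The lower bound holds for every summand in Lemma~\ref{lm:expand}. For the upper bound, note that
$x^{\PP}$ is multilinear and determines~$\PP$, whereas every non-constant term of any
$\Gamma(\PP')$ contains the square of an $x$-variable. Viewing $Q$ as a series in the
$x$-variables, the coefficient of $x^{\PP}$ is therefore exactly
$z^{\cost(\PP)}\kappa(\PP)\Lambda(\PP)$. For clean~$\PP$, this has order
$\cost(\PP)+\ord\Lambda(\PP)$. If $Y_0=\emptyset$, then $\Lambda(\PP)=1$, and by
Lemma~\ref{lm:ears} both minima equal the stated weight.
\end{proof}

\subsection{A $\mathbf{4^k}$ Algorithm}

It remains to compute $\ord Q$, which we do by random evaluation.

\begin{theorem}\label{th:uniform}
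Uniform instances of \textsc{2-Survivable Network} can be solved in time $4^k\p(n+W)$ and space
$\p(n+W)$, with error probability at most~$2^{-n}$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lm:reduce}. Choose $\rho\in K$, and let $O=K\setminus\{\rho\}$ and
$Y_0=\emptyset$. By Theorem~\ref{th:encode}, the optimum is $\ord Q$. If it is finite, then it is at
most $L:=w(E)$.

Give the generic variables independent random values from a finite field $\F$ of characteristic
two. By Lemma~\ref{lm:ie}, we obtain $Q$ modulo $z^{L+1}$ from $2^{|Y|}=4^{k-1}$ evaluations
of~$\Phi$, each over the ring $\F[z,\theta]/(z^{L+1},\theta^{|Y|+1})$. One evaluation follows the
construction in Section~\ref{sec:matrices}, and solves two linear systems for each~$M_i$. Since
$M_i\equiv I$ modulo~$z$, Gaussian elimination can pivot along the diagonal, where all pivots are
units. Thus an evaluation takes $\Oh(kn^3)$ ring operations, and between evaluations we need only
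store the random values and a running sum. We return the least exponent of $z$ with a non-zero
coefficient, or $\infty$ if there is none.

The answer is never below $\ord Q$, and it is correct unless the lowest non-zero coefficient of $Q$
vanishes at the chosen point. Every $x$-variable comes with a positive power of~$z$, so by
Lemma~\ref{lm:expand} this coefficient has degree at most $L+3k$. By Lemma~\ref{lm:sz}, the error
probability is at most $(L+3k)/|\F|$.

To find a solution, go through the edges, and delete each one whose deletion leaves the optimum
unchanged. The remaining edges form an optimal solution. This takes $\Oh(n)$ runs, and field
elements of $\Oh(n+\log L)$ bits bring the total error below~$2^{-n}$.
\end{proof}

\subsection{Mixed Demands}\label{sec:mixed}

With mixed demands, a solution may have many blocks. We handle these by dynamic programming in the
style of Dreyfus and Wagner~\cite{DreyfusW71}. The only new issue is that a block must be chosen
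together with the vertices from which the rest of the solution hangs. This is the purpose of the
initial factors.

Call two terminals \emph{partners} if their demand is two. A pair $(S,v)$, with
$\emptyset\neq S\subseteq K$ and $v\in V\setminus S$, is \emph{admissible} if every partner of a
member of $S$ lies in $S\cup\{v\}$. A subgraph is \emph{valid} for $(S,v)$ if it is connected,
contains $S\cup\{v\}$, and has each member of $S$ in a common block with each of its partners. Let
$h(S,v)$ be the minimum weight of a valid subgraph. We put $h(S,v)=\infty$ for pairs that are not
admissible.

Let $(S,v)$ be admissible, let $\emptyset\neq O\subseteq S$, and put $U=S\setminus O$. Apply the
construction of Section~\ref{sec:matrices} to $O$ and the root $\rho=v$, with additional markers
$Y_0=\{\bar y_s:s\in U\}$. For an arc $\alpha$ with tail~$u$, the initial factor is
\begin{equation}\label{eq:initial}
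\lambda_\ell(\alpha)=1+\sum_{\substack{\emptyset\neq T\subseteq U\\ h(T,u)<\infty}}
c_{T,\alpha}\,z^{h(T,u)}\prod_{s\in T}\bar y_s,
\end{equation}
where the $c_{T,\alpha}$ are new generic variables. Let $g(S,v,O)$ be the order of the resulting
series~$Q$.

\begin{lemma}\label{lm:rec}
If $(S,v)$ is admissible, then $h(S,v)$ is the least of the following values:
\begin{enumerate}[(a)]
\item $h(S_1,v)+h(S_2,v)$, for a partition of $S$ into non-empty sets $S_1,S_2$;
\item $w(vu)+h(S,u)$, for an edge $vu$;
\item $g(S,v,O)$, for a non-empty set $O\subseteq S$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first check that each finite value is at least $h(S,v)$. For (a) and (b), the union of the
corresponding subgraphs is valid for $(S,v)$. For (c), Theorem~\ref{th:encode}
and~(\ref{eq:initial}) give an ear system~$\PP$, a partition $T_1,\ldots,T_m$ of~$U$, and vertices
$u_1,\ldots,u_m$ on~$\PP$, such that $\cost(\PP)+\sum_jh(T_j,u_j)\leq g(S,v,O)$. Take the union of
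$\PP$ with optimal subgraphs for the pairs $(T_j,u_j)$. It is connected and contains $S\cup\{v\}$.
Consider two partners, at least one of them in~$S$. If one lies in some~$T_j$, then they share a
block of the subgraph for $(T_j,u_j)$. Otherwise both lie in $O\cup\{v\}$, and hence in the union
of~$\PP$, which is nonseparable. So the subgraph is valid.

Conversely, let $H$ be a valid subgraph of weight $h(S,v)$. We find a listed value that is at most
$w(H)$. Since weights are positive, no proper subgraph of $H$ is valid, and so every component of
$H-v$ meets~$S$.

Suppose that $H-v$ is disconnected. Write $H=H_1\cup H_2$, where $H_1$ and $H_2$ are connected, share
only~$v$, and both meet~$S$. Let $S_j=S\cap V(H_j)$. Every block of $H$ lies in $H_1$ or~$H_2$, so
$(S_j,v)$ is admissible and $H_j$ is valid for it. This gives a value of type~(a).

Otherwise, $v$ lies in a unique block~$B$. For $u\in V(B)$, let $H_u$ be the component of $H-E(B)$
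containing~$u$, and let $S_u=(S\cap V(H_u))\setminus\{u\}$. The graph $H_v$ is the single vertex~$v$.
Let $O=S\cap V(B)$; then the non-empty sets $S_u$ partition $S\setminus O$. Every block that contains
a member of $S_u$ lies in~$H_u$. Hence, if $S_u\neq\emptyset$, then $(S_u,u)$ is admissible and $H_u$
is valid for it. It follows that
\begin{equation}\label{eq:split}
w(H)\geq w(B)+\sum_{u:\,S_u\neq\emptyset}h(S_u,u).
\end{equation}

By Lemma~\ref{lm:ears}, $B$ contains a clean ear system $\PP$ for $O$ with root~$v$. We claim that it
uses every edge of~$B$. Suppose that it misses an edge~$e$. Then $B$ has at least two edges, so it is
2-connected and $H-e$ is connected. Each required pair of partners still shares a block, either within
some $H_u$ or by means of~$\PP$. Thus $H-e$ is valid, a contradiction.

If $O=\emptyset$, then $\PP$, and therefore~$B$, is a single edge~$vu$. In this case $S_u=S$,
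and~(\ref{eq:split}) gives a value of type~(b). If $O\neq\emptyset$, choose an arc $\alpha_u$ of $B$
with tail $u$ for every $u$ with $S_u\neq\emptyset$. These arcs are distinct, and each occurs exactly
once in~$D_\ell$. So $\Lambda(\PP)$ contains the monomial $\prod_uc_{S_u,\alpha_u}z^{h(S_u,u)}$ with
coefficient one. As $\cost(\PP)=w(B)$, Theorem~\ref{th:encode} and~(\ref{eq:split}) give
$g(S,v,O)\leq w(H)$.
\end{proof}

\begin{theorem}\label{th:mixed}
\textsc{2-Survivable Network} can be solved in time $7^k\p(n+W)$, with error probability at
most~$2^{-n}$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lm:reduce}, and compute $h(S,v)$ in order of increasing~$|S|$, using
Lemma~\ref{lm:rec}. Finite values of $h$ are at most $L=w(E)$, so larger candidates can be discarded.
Values of types (a) and (c) depend only on proper subsets of~$S$. Once these are known for all~$v$,
type (b) is resolved by a shortest path computation on the vertices $v$ for which $(S,v)$ is
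admissible.

We compute $g(S,v,O)$ as in Theorem~\ref{th:uniform}, with fresh random values. There are
$2|O|+|U|$ markers, and hence $4^{|O|}2^{|U|}$ evaluations. When $j$ markers of $Y_0$ are non-zero, at
most $2^j$ terms of~(\ref{eq:initial}) survive, so the initial factors for all settings of $Y_0$ are
found in time $3^{|U|}\p(n+W)$. Up to polynomial factors, the total time is
\[
\sum_{\substack{O,U\subseteq K\\ O\cap U=\emptyset}}\bigl(4^{|O|}2^{|U|}+3^{|U|}\bigr)=7^k+5^k.
\]
Since $\Lambda(\PP)$ has degree at most $|U|$ in the variables~$c$, the coefficients we test again
have degree at most $L+3k$. Provided that all earlier values are correct, each of the $\Oh(3^kn)$
computations therefore fails with probability at most $(L+3k)/|\F|$.

Finally, call a non-empty set $C\subseteq K$ \emph{closed} if no positive demand joins $C$ to
$K\setminus C$. Its \emph{price} is zero if $|C|=1$, and otherwise $h(C\setminus\{s\},s)$ for an
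arbitrary $s\in C$. This is the least weight of a connected subgraph that contains $C$ and meets all
demands within~$C$. The optimum is the least total price of a partition of $K$ into closed sets: the
union of the subgraphs for such a partition is a solution, and the components of a solution, with
any omitted terminals added as isolated vertices, induce such a partition. The best partition is
found in $\Oh(3^k)$ steps by dynamic programming over subsets. A solution is then recovered by
deleting edges as before, and field elements of $\Oh(n+\log L)$ bits again suffice.
\end{proof}

Large weights can be handled by rounding.

\begin{corollary}\label{cor:approx}
For arbitrary non-negative rational weights and $\varepsilon>0$, a $(1+\varepsilon)$-approximate
solution to \textsc{2-Survivable Network} can be found, with high probability, in time $7^k$ times a
polynomial in the input length and $1/\varepsilon$. For uniform instances, $7^k$ can be replaced
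by~$4^k$.
\end{corollary}
\begin{proof}
Try each edge weight $\mu$ as the largest weight in an optimal solution, and delete all heavier edges.
If $\mu=0$, we need only test feasibility. Otherwise, round each weight up to a multiple of
$\varepsilon\mu/n$. In this unit, the weights are integers of size at most $\lceil n/\varepsilon\rceil$,
and we apply Theorem~\ref{th:uniform} or~\ref{th:mixed}. Rounding adds at most $\varepsilon\mu$ to the
weight of any subgraph, and the correct $\mu$ is at most the optimum. We return the cheapest solution
found.
\end{proof}

\subsection{Hardness with Safe Edges}\label{sec:safe}

Reliable vertices were removed at no cost in Lemma~\ref{lm:reduce}. Reliable edges behave differently.
In \textsc{Flexible Steiner Tree}, each edge is either \emph{safe} or \emph{unsafe}, and we seek a
cheapest subgraph that connects the terminals, and still does so after the loss of any one unsafe edge.
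A safe edge lets a terminal be represented by a vertex whose position is unknown, so
Lemma~\ref{lm:rank} no longer applies. The following shows that this obstacle is inherent.

\begin{theorem}\label{th:hard}
\textsc{Flexible Steiner Tree} is W[1]-hard parameterized by the number $k$ of terminals, even with
integer weights at most $2k+1$.
\end{theorem}
\begin{proof}
We reduce from the problem of finding a clique of size $d\geq4$ in a simple graph~$G_0$. Let $J$ have
the vertices $(i,j)$, for distinct $i,j\in\{1,\ldots,d\}$. For each~$i$, join the $d-1$ vertices $(i,j)$
in a cycle, and for each pair $i,j$, add a \emph{cross edge} between $(i,j)$ and $(j,i)$. Then $J$ is
cubic and 2-edge-connected. Let $k=|E(J)|$.

Form a graph $G_1$ with one copy of $V(G_0)$ for every vertex of~$J$. For a cycle edge $f$ of~$J$, join
equal vertices in the two copies at its ends. For a cross edge~$f$, join the pairs that are adjacent
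in~$G_0$. In both cases, the new edges have \emph{class}~$f$. Then $G_0$ has a $d$-clique if and only if
we can pick one vertex from each copy so that the picked vertices span an edge of every class.

Subdivide each edge of $G_1$ by a midpoint, and let both halves be unsafe with weight one. For each
$f\in E(J)$, add a terminal~$t_f$, with a safe edge of weight $N=2k+1$ to every midpoint of class~$f$.
We ask for a solution of weight at most $kN+2k$. A clique gives such a solution, consisting of a
subdivided copy of $J$ and one safe edge at each terminal.

Conversely, consider a solution within the budget. It has exactly one safe edge $t_fm_f$ at each
terminal, and at most $2k$ unsafe edges. It contains both unsafe edges at~$m_f$, since otherwise at most
one failure would cut off $\{t_f,m_f\}$. These are then all of its unsafe edges. If a vertex $u$ of
$G_1$ had degree one in the solution, with neighbour~$m_f$, then the failure of the other unsafe edge at
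$m_f$ would cut off $\{t_f,m_f,u\}$. So no such vertex exists. But $J$ is cubic, so each copy of
$V(G_0)$ is incident to exactly three edges of the solution, and these must therefore share a single
vertex. These vertices span an edge of every class, and $G_0$ has a $d$-clique.
\end{proof}

\section{Conclusions}

We have shown that the fixed-parameter tractability of \textsc{Steiner Tree}, with a single-exponential
dependence on the number of terminals, extends to networks that survive one failure. The algorithm
encodes each ear by a Tutte matrix, reduces it to two vectors by Gaussian elimination, and writes these
vectors into the matrices of the earlier ears.

Unlike in~\cite{Wahlstrom13}, elimination cannot be expected to give a polynomial compression here.
\textsc{Steiner Tree} reduces to the uniform case with $Z=\emptyset$, by adding one new terminal with an
edge of weight zero to every old terminal, and \textsc{Steiner Tree} has no polynomial compression in
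$k$ unless the polynomial hierarchy collapses~\cite{DomLS09}.

Several questions remain. Our algorithms are randomized, and the exact ones take time polynomial in $W$
rather than $\log W$; we do not know how to avoid either restriction. It would also be interesting to
close the gap between $4^k$ and the bound of $2^k$ quoted above for trees and cycles. Above all, our
results say nothing about demands of three or more. Lemma~\ref{lm:ears} relies on the fact that adding a
path to a 2-connected graph preserves 2-connectivity however the two overlap, and we know of no
substitute for this at higher connectivity. Is it FPT in $k$ to find a cheapest subgraph in which $k$
terminals are pairwise 3-edge-connected?

\begin{thebibliography}{99}

\bibitem{BansalCGI23}
I.~Bansal, J.~Cheriyan, L.~Grout, and S.~Ibrahimpur.
\newblock Algorithms for 2-connected network design and flexible {S}teiner trees with a constant number of terminals.
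\newblock In {\em APPROX/RANDOM}, 2023.

\bibitem{BjorklundHKK07}
A.~Bj{\"o}rklund, T.~Husfeldt, P.~Kaski, and M.~Koivisto.
\newblock Fourier meets {M}\"obius: fast subset convolution.
\newblock In {\em STOC}, pages 67--74, 2007.

\bibitem{BjorklundHT12}
A.~Bj{\"o}rklund, T.~Husfeldt, and N.~Taslaman.
\newblock Shortest cycle through specified elements.
\newblock In {\em SODA}, pages 1747--1753, 2012.

\bibitem{ChitnisFM21}
R.~Chitnis, A.~E. Feldmann, and P.~Manurangsi.
\newblock Parameterized approximation algorithms for bidirected {S}teiner network problems.
\newblock {\em ACM Transactions on Algorithms}, 17(2), 2021.

\bibitem{CyganFKLMPPS15}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\newblock {\em Parameterized Algorithms}.
\newblock Springer, 2015.

\bibitem{Diestel17}
R.~Diestel.
\newblock {\em Graph Theory}.
\newblock Springer, 5th edition, 2017.

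\bibitem{DomLS09}
M.~Dom, D.~Lokshtanov, and S.~Saurabh.
\newblock Incompressibility through colors and {ID}s.
\newblock In {\em ICALP (1)}, pages 378--389, 2009.

\bibitem{DreyfusW71}
S.~E. Dreyfus and R.~A. Wagner.
\newblock The {S}teiner problem in graphs.
\newblock {\em Networks}, 1(3):195--207, 1971.

\bibitem{EibenKW24}
E.~Eiben, T.~Koana, and M.~Wahlstr{\"o}m.
\newblock Determinantal sieving.
\newblock In {\em SODA}, 2024.

\bibitem{FeldmanR06}
J.~Feldman and M.~Ruhl.
\newblock The directed {S}teiner network problem is tractable for a constant number of terminals.
\newblock {\em SIAM J. Comput.}, 36(2):543--561, 2006.

\bibitem{FeldmannML22}
A.~E. Feldmann, A.~Mukherjee, and E.~J. van Leeuwen.
\newblock The parameterized complexity of the survivable network design problem.
\newblock In {\em SOSA}, 2022.

\bibitem{FleischerJW06}
L.~Fleischer, K.~Jain, and D.~P. Williamson.
\newblock Iterative rounding 2-approximation algorithms for minimum-cost vertex connectivity problems.
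\newblock {\em J. Comput. Syst. Sci.}, 72(5):838--867, 2006.

\bibitem{FominGKSS23}
F.~V. Fomin, P.~A. Golovach, T.~Korhonen, K.~Simonov, and G.~Stamoulis.
\newblock Fixed-parameter tractability of maximum colored path and beyond.
\newblock In {\em SODA}, 2023.

\bibitem{GrotschelMS95}
M.~Gr{\"o}tschel, C.~L. Monma, and M.~Stoer.
\newblock Design of survivable networks.
\newblock In {\em Network Models}, volume~7 of {\em Handbooks in Operations Research and Management Science}, pages 617--672. Elsevier, 1995.

\bibitem{GuoNS11}
J.~Guo, R.~Niedermeier, and O.~Such{\'y}.
\newblock Parameterized complexity of arc-weighted directed {S}teiner problems.
\newblock {\em SIAM J. Discrete Math.}, 25(2):583--599, 2011.

\bibitem{GutinWY17}
G.~Gutin, M.~Wahlstr{\"o}m, and A.~Yeo.
\newblock Rural postman parameterized by the number of components of required edges.
\newblock {\em J. Comput. Syst. Sci.}, 83(1):121--131, 2017.

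\bibitem{Jain01}
K.~Jain.
\newblock A factor 2 approximation algorithm for the generalized {S}teiner network problem.
\newblock {\em Combinatorica}, 21(1):39--60, 2001.

\bibitem{Nederlof13}
J.~Nederlof.
\newblock Fast polynomial-space algorithms using inclusion-exclusion.
\newblock {\em Algorithmica}, 65(4):868--884, 2013.

\bibitem{Schwartz80}
J.~T. Schwartz.
\newblock Fast probabilistic algorithms for verification of polynomial identities.
\newblock {\em J. ACM}, 27(4):701--717, 1980.

\bibitem{Wahlstrom13}
M.~Wahlstr{\"o}m.
\newblock Abusing the {T}utte matrix: An algebraic instance compression for the {K}-set-cycle problem.
\newblock In {\em STACS}, pages 341--352, 2013.

\bibitem{ZhaoX26}
J.~Zhao and M.~Xiao.
\newblock Algorithms for minimum-sum disjoint paths in undirected graphs.
\newblock arXiv:2612.20867, 2026.

\bibitem{Zippel79}
R.~E. Zippel.
\newblock Probabilistic algorithms for sparse polynomials.
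\newblock In {\em EUROSAM}, pages 216--226, 1979.

\end{thebibliography}

\end{document}
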